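\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}

\title{\textbf{Stabilizing Weighted Markets Beyond Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market is \emph{stable} if its welfare-maximization LP has an integral optimum. Koh and Sanit\`a showed that, when every deal is an edge of a weighted graph, a smallest set of players whose removal yields stability can be found in polynomial time, keeping $\frac23$ of the value. We determine how far this theorem extends when a deal may choose among many teams of players, each with its own weight.

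If all demand sets are delta-matroids, we prove an exact formula for the size of a minimum stabilizer in terms of any optimal dual solution. Some minimum stabilizer keeps a $1-1/\kappa$ fraction of the fractional value, where $\kappa$ is the least capacity of an odd cycle of complements and substitutes. We find it in polynomial time for every mixture of edges, gross substitutes valuations and valuated even delta-matroids, and in quasi-polynomial time for the whole class.

The class cannot be enlarged: edges together with any one other deal, up to additive terms, make stability NP-hard to decide. We also show that on graphs it is NP-hard to beat the factor $\frac23$, even when some minimum stabilizer loses no value.
\end{abstract}

\section{Introduction}

In a network bargaining game, the players are the vertices of a weighted graph, and each edge is a possible deal. A stable outcome exists exactly when the fractional matching LP has an integral optimum \cite{KT}. When it does not, one would like to restore stability by blocking few players. Koh and Sanit\`a \cite{KS} proved that a minimum set of such players can be computed in polynomial time, and can be chosen to keep $\frac23$ of the maximum matching weight. Sanit\`a and Verberk \cite{SV} extended both statements to players with capacities, where one removes units of capacity.

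In these results, every deal involves a fixed pair of players. We consider the following more general setting. There is a set $V$ of $n$ players with capacities $c\in\Z^V_{\ge1}$, and a set $A$ of \emph{deals}. A deal $a$ is a list $\mathcal F_a\subseteq\{0,1\}^V$ of possible teams, containing $0$, with rational weights $w_a$ such that $w_a(0)=0$. For $b\in\Z^V_{\ge0}$, let
\begin{equation}\tag{P}
\nu_f(b):=\max\Big\{\sum_{a}\sum_{x\in\mathcal F_a}\lambda_{a,x}w_a(x):\ \sum_{a,x}\lambda_{a,x}x\le b,\ \sum_x\lambda_{a,x}=1\ \forall a,\ \lambda\ge0\Big\},
\end{equation}
and let $\nu(b)$ be the integral optimum. We call $b$ \emph{stable} if $\nu(b)=\nu_f(b)$. This is the condition for a competitive equilibrium to exist \cite{BM}. A \emph{stabilizer} is an integer vector $0\le s\le c$ such that $c-s$ is stable.

\smallskip\noindent
{\bf Minimum Stabilizer:} \emph{Given the deals and the capacities, find a stabilizer $s$ of minimum size $\sum_v s_v$.}
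\smallskip

An edge $ij$ is the deal with teams $\{0,e_i+e_j\}$. If all deals are edges, this is the problem of \cite{SV}. If moreover $c\equiv1$, it is the vertex-stabilizer problem of \cite{KS}.

\paragraph{Our results and techniques.}
Call a deal a \emph{delta-deal} if, at all prices, its most profitable teams form a delta-matroid. Edges are delta-deals. So are firms with gross substitutes valuations \cite{KC}, firms with the substitutes-and-complements valuations of \cite{SY} (each firm may use its own bipartition of the players), and valuated even delta-matroids \cite{DW}.

\smallskip\noindent
{\bf Stabilizers.} For delta-deals, the minimum size of a stabilizer equals the $\ell_1$-distance from $c$ to the aggregate demand at any optimal dual prices (Theorem~\ref{thm:main}). This plays the role of the odd cycle count in \cite{KS,SV}. The main point is the lower bound, since a stabilized market may have very different prices. We prove it by following the aggregate demand along the segment between the two price vectors.

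We obtain a minimum stabilizer that takes at most one unit from each player, leaves the prices unchanged, and keeps a $1-1/\kappa$ fraction of $\nu_f(c)$. For graphs $\kappa\ge3$, so this contains the two theorems quoted above.

\smallskip\noindent
{\bf Computing the distance.} The formula reduces stabilization to an unweighted problem. For all the examples listed above, a theorem of Kazda, Kolmogorov and Rol\'inek \cite{KKR} solves that problem in polynomial time. For arbitrary delta-deals we give a recursive algorithm with running time $N^{O(\log n)}$, where $N$ is the input length with capacities in unary. We do not prove a polynomial bound for the whole class.

\smallskip\noindent
{\bf Limits.} Edges together with any one deal outside the class, up to additive terms, make it NP-hard to decide whether the minimum is zero (Theorem~\ref{thm:outside}). Thus, among families that contain the edges and are closed under additive terms, the delta-deals form the largest one that can be stabilized in quasi-polynomial time, unless NP has quasi-polynomial algorithms.

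On graphs, the factor $\frac23$ was known to be tight relative to the original value, and preserving the whole value was known to be NP-hard \cite{KS}. We show that $\frac23$ is also the approximation threshold relative to the best stabilizer of the given instance (Theorem~\ref{thm:twothirds}).

\paragraph{Related work.}
Vertex-stabilizers of unweighted graphs were computed in \cite{AHS,IKKKO}. Deleting whole players is NP-hard in the presence of capacities \cite{GSV}, which is why we remove single units. The weight functions of delta-deals are the valuated delta-matroids of Cheung et al.~\cite{CCLV}. Baldwin and Klemperer \cite{BK} classify valuations by the directions in which demand changes. Nguyen and Vohra \cite{NV} use such directions to bound the excess demand for each good in the worst case, whereas we seek the smallest total change for each instance. Our unweighted problem is a form of the edge constraint satisfaction problem of Feder \cite{Fed}. Polynomial algorithms for even and for efficiently coverable delta-matroids are given in \cite{KKR}.

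\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:defect} solves the unweighted problem. Section~\ref{sec:stab} proves the main theorem and discusses its value guarantee. Section~\ref{sec:outside} treats deals outside the class.

\section{Preliminaries and notation}\label{sec:prelim}

We write $|z|$ for the $\ell_1$-norm, $z_K$ for the restriction of $z$ to $K\subseteq V$, and $|z|_K:=|z_K|$. All distances are in $\ell_1$. A \emph{unit} is a vector $\pm e_i$, and it lies in $K$ if $i\in K$. A unit $u$ is a \emph{step} from $x$ to $z$ if $u\cdot(z-x)>0$.

A finite nonempty set $J\subseteq\Z^V$ is a \emph{jump system} if it satisfies the following \emph{exchange axiom}. For all $x,z\in J$ and every step $u$ from $x$ to $z$, we have $x+u+t\in J$ for some $t$ that is either $0$ or a step from $x+u$ to $z$. When applying the axiom, we take $t=0$ whenever possible.

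\begin{theorem}[\cite{BC,Lov,AFN}]\label{thm:facts}
Jump systems are closed under Minkowski sums, coordinate projections, nonempty intersections with boxes, and passing to the maximizers of a linear function. If $x\in J$ does not maximize $h\cdot x$ over the jump system $J$, then $x+g\in J$ for some $g$ with $|g|\le2$ and $h\cdot g>0$.
\end{theorem}

A \emph{delta-matroid} is a jump system in $\{0,1\}^V$. It is \emph{even} if $|x|$ has constant parity on it. It is \emph{strong} if appending the bit $|x|\bmod2$ to every point gives a delta-matroid. Even delta-matroids and generalized matroids are strong, and so are their reflections in coordinates (see \cite{Mur}). This covers the demand sets of all examples in the introduction.

An \emph{edge CSP} is a set of Boolean constraints, given as lists of tuples, in which each variable occurs in exactly two constraints. A \emph{labeling} picks a tuple from each constraint. A variable is \emph{inconsistent} if its two values differ.

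\begin{theorem}[\cite{KKR}]\label{thm:kkr}
If all constraints of an edge CSP are even delta-matroids, then a labeling with the fewest inconsistent variables can be found in polynomial time.
\end{theorem}

The dual of (P) is
\begin{equation}\tag{D}
\nu_f(b)=\min_{y\ge0}\Big\{y\cdot b+\sum_a\max_{x\in\mathcal F_a}\big(w_a(x)-y\cdot x\big)\Big\}.
\end{equation}
For $y\in\R^V$, the \emph{demand set} $D_a(y)$ is the set of maximizers of $w_a(x)-y\cdot x$. So $a$ is a delta-deal if $D_a(y)$ is a delta-matroid for all $y\in\R^V$. If all deals are delta-deals, then $D(y):=\sum_aD_a(y)$ is a jump system.

In Section~\ref{sec:stab} we add, for each player $i$, $c_i$ \emph{idle} deals with teams $\{0,e_i\}$ and weight $0$. They change neither $\nu$, nor $\nu_f$, nor the objective of (D). For $b\le c$, they allow us to make all constraints of (P) tight. Complementary slackness then gives the following.

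\begin{lemma}\label{lem:cs}
A capacity vector $b\le c$ is stable if and only if $b\in D(y)$ for some $y\ge0$, and such a $y$ is optimal for (D) at $b$. If $y$ is optimal for (D) at $c$, then $c\in\conv D(y)$.
\end{lemma}

\begin{definition}
The \emph{interaction graph} on $V$ has a \emph{complement edge} $ij$ if some $D_a(y)$ consists of two points with difference $e_i+e_j$. It has a \emph{substitute edge} $ij$ if the same holds with $e_i-e_j$. Both edges may be present. A cycle, possibly of length two, is \emph{odd} if it has an odd number of complement edges. We let $\kappa$ be the least total capacity of the vertices of an odd cycle, with $\kappa=\infty$ if there is none.
\end{definition}

Always $\kappa\ge2$, and $\kappa\ge3$ unless two players are both complements and substitutes.

\section{Selections with minimum defect}\label{sec:defect}

In this section, an instance consists of listed delta-matroids $J_a\subseteq\{0,1\}^V$, one for each deal $a$, and a target $c\in\Z^V_{\ge0}$. A \emph{selection} is a tuple $x=(x_a)$ with $x_a\in J_a$. Its \emph{residual} is $r(x):=c-\sum_ax_a$, and its \emph{defect} is $|r(x)|$. The minimum defect is denoted by $\opt$.

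\begin{theorem}\label{thm:defect}
A selection of minimum defect can be found in time $N^{O(\log n)}$. If all $J_a$ are strong, it can be found in polynomial time.
\end{theorem}

A \emph{need} of $x$ is a unit $u$ with $u\cdot r(x)>0$. A coordinate, or a set of coordinates, is \emph{open} in $x$ if $r(x)$ is nonzero on it. If a need $u$ is a step from $x_a$ to $x'_a$, we can \emph{move $u$ toward $x'$}: replace $x_a$ by the point $x_a+u+t$ given by the exchange axiom. This lowers $\sum_a|x_a-x'_a|$ and does not raise the defect. Summing over the deals shows that
\begin{equation}\label{eq:stuck}
\text{if a need $u$ of $x$ cannot be moved toward $x'$, then } u\cdot r(x)\le u\cdot r(x').
\end{equation}
In particular, if no need can be moved, the defect of $x$ is at most that of $x'$. If in addition the defects are equal, then $r(x)=r(x')$, and every $x_a$ agrees with $x'_a$ on the open coordinates.

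Replacing $x_a$ by another point $x_a+u+t\in J_a$ is a \emph{neutral move} if $u$ is a need, $t$ is a unit, $x_a+u\notin J_a$, and the defect is unchanged. Then $-t$ is a need afterwards, and the reverse change is also a neutral move. A move toward $x'$ either lowers the defect or is neutral.

We can also perform an \emph{exchange of residuals} in polynomial time. Given a step $-u$ from $r(x)$ to $r(x')$, this yields a selection with residual $r(x)-u-t$, where $-t$ is $0$ or a step from $r(x)-u$ to $r(x')$. To find it, apply the exchange axiom to a deal for which $u$ is a step from $x_a$ to $x'_a$. If the resulting $t$ is not as required, repeat with $-t$ in place of $u$. Each round brings $x$ closer to $x'$.

\subsection{Critical instances}

An instance is \emph{critical at level $k$} if, for every unit $u$, we are given a selection of defect $k$ with need $u$, called a \emph{witness}. Working with a list of witnesses is modeled on the Gallai--Edmonds matching algorithm in \cite{LP}.

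\begin{lemma}\label{lem:critical}
Let $j\in\{0,1\}$. Finding a selection of defect at most $\opt+j$ reduces in polynomial time to the following task, on instances with no more coordinates and no longer lists: given an instance critical at level $k$, find a selection of defect below $k$, or correctly report that $\opt\ge k-j$.
\end{lemma}

\begin{proof}
Keep a collection of selections with the best defect $k$ found so far, and let $U$ be the set of their needs. It suffices to certify $\opt\ge k-j$, or to find a selection that has smaller defect, or has defect $k$ and a need outside $U$. The latter two outcomes can occur only polynomially often.

Let $\varphi:=\sum_{u\in U}u$, let $C:=\{i:e_i,-e_i\in U\}$, and put
\[F(x):=\varphi\cdot r(x)+|r(x)|_C .\]
Then $F$ is at most the defect, and $F=k$ on the collection. By Theorem~\ref{thm:facts}, any $x_a$ can be pushed to a maximizer of $\varphi$ by adding vectors $g$ with $|g|\le2$ and $\varphi\cdot g>0$. Such a $g$ satisfies $|g|_C\le\varphi\cdot g$, so it does not raise $F$. If it leaves $F$ unchanged, then no need in $C$ disappears.

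Form a new instance by restricting each $J_a$ to the maximizers of $\varphi$ and projecting onto $C$. Its defect equals $F$ up to an additive constant. Pushing the collection either gives a selection with $F<k$, or makes the new instance critical. In the second case, solve the task on it. A report implies $\opt\ge\min F\ge k-j$. So we may assume that we have a selection $x$ with $F(x)<k$.

Write $F=p-q$, where
\[p(x):=\sum_{u\in U}(u\cdot r(x))^+,\qquad q(x):=\sum_{u\in U,\ -u\notin U}(-u\cdot r(x))^+.\]
We modify $x$ until $p(x)<k$. If $p(x)\ge k$, some $u$ contributes to $q(x)$. Let $x'$ be a member of the collection with need $u$. Since $p(x')=k$, and $u$ contributes to $p(x')$ but not to $p(x)$, some need $u'\in U$ of $x$ has $u'\cdot r(x)>u'\cdot r(x')$. Exchange residuals with the step $-u'$. This does not raise $F$, and it does not raise any term of $q$, because $q(x')=0$. It also brings $r(x)$ closer to $r(x')$. Keeping $u$ and $x'$ fixed until $q$ drops, we reach $p(x)<k$ in polynomial time.

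Finally, move a member of the collection toward $x$ for as long as possible. By \eqref{eq:stuck}, the result has $p<k$ and defect at most $k$. So it has smaller defect or a need outside $U$.
\end{proof}

\begin{lemma}\label{lem:connect}
Suppose that every coordinate is open in some given selection of defect $k$. For any selections $x,x'$ of defect $k$, we can find in polynomial time either a selection of smaller defect or a sequence of neutral moves from $x$ to $x'$.
\end{lemma}

\begin{proof}
We may assume that all moves below are neutral. Since neutral moves are reversible, it suffices to bring $x$ and $x'$ closer by moving both. If $x$ can move toward $x'$, we are done. Otherwise they have the same residual and agree on the open coordinates.

Choose a coordinate $i$ on which some $x_a$ and $x'_a$ differ, and a selection $\omega$ of defect $k$ in which $i$ is open. As $i$ is not open in $x$, we can move $x$ toward $\omega$, say from $x_a$ to $x_a+u+t$. The unit $u$ is also a need of $x'$, and a step from $x'_a$ to $x_a+u+t$. Move it, obtaining $x'_a+u+t'$.

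If $t$ was a step from $x_a$ to $x'_a$, the distance between the selections has dropped. Otherwise it is unchanged, and there are two cases. If $t'\ne t$, the new need $-t$ of $x$ can be moved toward $x'$. If $t'=t$, then $x-x'$ is unchanged and $x$ is closer to $\omega$, and we repeat with the same $\omega$.
\end{proof}

The next lemma removes an additive error of one. Guessing the deal whose parity changes is an idea from the general factor problem \cite{Cor}, also used in \cite{KKR}.

\begin{lemma}\label{lem:exact}
The task of Lemma~\ref{lem:critical} for $j=0$ reduces in polynomial time to finding selections of defect at most $\opt+1$, in instances that are no larger.
\end{lemma}

\begin{proof}
Fix a selection $x$ of defect $k$. For each $a$ and each $\tau\in J_a$, solve the instance with $J_a$ replaced by $\{\tau\}$, up to error one. Apply Lemma~\ref{lem:connect} to $x$ and each output of defect $k$. If no selection of smaller defect appears, report $\opt\ge k$.

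If $\opt\le k-2$, some output has defect below $k$. If $\opt=k-1$, then an optimal selection $x^*$ has $|x^*_a|\not\equiv|x_a|\pmod2$ for some $a$, and the output for $\tau=x^*_a$ has defect at most $k$. Neutral moves preserve the parity of $|x_a|$. Hence, if this defect equals $k$, Lemma~\ref{lem:connect} must return a better selection.
\end{proof}

\subsection{Halving the number of coordinates}

\begin{lemma}\label{lem:half}
The task of Lemma~\ref{lem:critical} for $j=1$ reduces in polynomial time to finding selections of minimum defect, in instances with at most $n/2$ coordinates and no longer lists.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Keep a collection of selections of defect $k$, initially the witnesses. Two distinct coordinates are \emph{separated} if both are open in one member. By \emph{progress} we mean finding a selection of smaller defect, or one of defect $k$ that separates a new pair. In the first case we stop. In the second case we add it to the collection and start again, which happens at most $n^2$ times.

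\begin{claim}\label{cl:classes}
We can make progress if (a) we know a selection $x$ of defect $k$ with $|r(x)_i|\ge2$ for some $i$, or (b) coordinates $i,i'$ are separated and a third coordinate $\ell$ is separated from neither.
\end{claim}

\begin{proof}
Assume that no move below lowers the defect. For (a), let $u$ be the need of $x$ at $i$, and let $x'$ be a witness for $-u$. Move the needs outside $i$ of each selection toward the other, for as long as possible. Neither $u\cdot r(x)$ nor $-u\cdot r(x')$ decreases. By \eqref{eq:stuck}, the two residuals end up equal outside $i$. An exchange of residuals now gives $r(x)-u$ or $r(x)-2u$, and both have smaller norm.

For (b), let $i,i'$ be open in $x$, and let $\ell$ be open in $x'$. Move the needs of $x'$ outside $\ell$ toward $x$ for as long as possible. Then $\ell$ is still open, and by (a) we may assume $|r(x')_\ell|=1$. By \eqref{eq:stuck}, the other $k-1$ units of $r(x')$ are among the $k$ units of $r(x)$. So $i$ or $i'$ is open in $x'$.
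\end{proof}

We may thus assume that not being separated is an equivalence relation. Its classes partition $V$, and any selection of defect $k$ with $|r(x)|_K\ge2$ for a class $K$ gives progress.

For a class $K$, let $I^K$ be the instance projected onto $V\setminus K$. The \emph{$K$-fiber} of $J_a$ at a point $\sigma$ of its projection is $\{\xi:(\xi,\sigma)\in J_a\}$. The $K$-fiber at a point of $J_a$ is the one at its projection. For units $u,t$, observe that
\begin{equation}\label{eq:fiber}
\begin{gathered}
\text{if $\sigma$ and $\sigma+u+t$ lie in the projection and $\sigma+u$ does not,}\\
\text{then the fibers at $\sigma$ and $\sigma+u+t$ are equal.}
\end{gathered}
\end{equation}
Indeed, exchange from $(\xi,\sigma)$ toward a point above $\sigma+u+t$ with the step $u$. The second step must be $t$. The other inclusion is symmetric.

\begin{claim}\label{cl:fibers}
We can make progress if we know (a) a selection of $I^K$ with defect below $k-1$, or (b) two selections of defect $k$ in which $K$ is open and at which some deal has different $K$-fibers.
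\end{claim}

\begin{proof}
For (a), lift the selection to $V$. Take a member of the collection and move its needs outside $K$ toward the lift for as long as possible. By \eqref{eq:stuck}, the result has $|r|_{V\setminus K}<k-1$, so its defect is below $k$ or $|r|_K\ge2$.

For (b), each coordinate outside $K$ is open together with $K$ in some member. Hence Lemma~\ref{lem:connect} applies to $I^K$ with defect $k-1$. By \eqref{eq:fiber}, it cannot connect the two selections by neutral moves, so it leads to case (a).
\end{proof}

If some class has $|K|\ge n/2$, solve $I^K$ exactly. Either Claim~\ref{cl:fibers} gives progress, or $\opt\ge\opt(I^K)\ge k-1$ and we report this. From now on, all classes have fewer than $n/2$ coordinates.

For each class $K$, fix a member in which $K$ is open, and let $L_{a,K}$ be its $K$-fibers. These form an instance $B_K$ with target $c_K$, which we solve exactly. A selection of $B_K$ with defect $0$ would improve the member, so we may assume $\opt(B_K)=1$.

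Call a selection of defect $k$ \emph{regular} if, for each open class $K$, we have $|r|_K=1$ and the $K$-fibers are the sets $L_{a,K}$. By the claims, we may assume that all selections of defect $k$ that the algorithm constructs are regular, and that all its moves are neutral. Define
\[N_{a,K}:=c_K-\sum_{a'\ne a}L_{a',K},\qquad g_{a,K}(\tau):=\dist(\tau_K,N_{a,K}),\]
and put $g_a:=\sum_Kg_{a,K}$ and $g_a^K:=g_a-g_{a,K}$. Each $N_{a,K}$ is a jump system, and all these functions are $1$-Lipschitz. We evaluate $g_{a,K}$ at a $0/1$ point $\tau$ by solving $B_K$ with $L_{a,K}$ replaced by $\{\tau_K\}$.

If $x$ is regular and has a need $u$ in $K$, then $g_{a,K}(x_a)=1$ and $g_{a,K}(x_a+u)=0$ for all $a$. So a neutral move between regular selections does not raise $g_a(x_a)$. By reversibility, it preserves this value. Fix a member $x^0$, and let $\rho_a:=g_a(x^0_a)$.

A point $\sigma$ in the projection of $J_a$ onto $V\setminus K$ is \emph{bad} if $g^K_a(\sigma)<\rho_a-1$, or if $g^K_a(\sigma)=\rho_a-1$ and its fiber differs from $L_{a,K}$. We can test all triples $(a,K,\sigma)$, so the next two claims finish the proof.

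\begin{claim}
If there is no bad point, then we can make progress or conclude that $\opt=k$.
\end{claim}

\begin{proof}
Call a class $K$ \emph{sound} in $x$ if the restriction of $x$ to $K$ is a selection of $B_K$ with defect one, or arises from such a selection by adding its residual to a single deal. In the second case we say that this deal \emph{serves} $K$. For a sound class, $g_{a,K}(x_a)$ is $0$ if $a$ serves $K$, and $1$ otherwise.

All classes are sound in $x^0$. For open classes, this follows from regularity. For any other class $K$, the algorithm moves $x^0$ toward a member in which $K$ is open, stopping when $K$ first becomes open. Only the last move touches $K$, and it adds a single unit of $K$ to one deal. The result is regular, so $K$ was sound in $x^0$.

Now let $x$ be any selection of defect $k$ in which all classes are sound and $g_a(x_a)=\rho_a$ for all $a$. We show that every move preserves these properties. Suppose it replaces $x_a$ by $\tau=x_a+u+t$, with $u$ in $K$. Note that $g_{a,K}(x_a)=1$ and $g_{a,K}(x_a+u)=0$.

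\emph{Case 1: $t=0$.} As $k\ge2$, another class $K'$ is open. Then $g_a^{K'}(\tau)=\rho_a-2$, which gives a bad point. So this case does not occur.

\emph{Case 2: $t$ lies in $K$.} Since $g_a^K(\tau)=\rho_a-1$, the $K$-fiber at $\tau$ is $L_{a,K}$. Hence $K$ remains open and sound.

\emph{Case 3: $t$ lies in $K'\ne K$.} Here $g_a^{K'}(\tau)=\rho_a-1-g_{a,K'}(x_a)$. As there is no bad point, $a$ served $K'$, and the $K'$-fiber at $\tau$ is $L_{a,K'}$. After the move, $a$ serves $K$, and $K'$ is open and sound.

In Cases 2 and 3, the defect and the value of $g_a$ are unchanged. Thus moving $x^0$ toward an optimal selection never lowers the defect, and \eqref{eq:stuck} gives $\opt=k$.
\end{proof}

\begin{claim}
Given a bad point, we can make progress.
\end{claim}

\begin{proof}
Let $\sigma$ be bad for $a$ and $K$. Write $P$ for the projection of $J_a$ onto $V\setminus K$, and $g:=g_a^K$. Move $x^0$ until $K$ is open, and call the result $x$. From now on we move only needs outside $K$. By neutrality and regularity, these moves do not touch $K$. The projection $\pi\in P$ of $x_a$ always has $g(\pi)=\rho_a-1$ and fiber $L_{a,K}$, so it is never bad.

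We show how to lower $2g(\sigma)+|\sigma-\pi|$ in polynomial time while keeping $\sigma$ bad. As this cannot go on forever, progress must occur.

Suppose that $v$ is a step from $\sigma$ to a point of $P$, and $g(\sigma+v)<g(\sigma)$. Then the exchange axiom gives another bad point. Indeed, either it is $\sigma+v$ and $g$ has dropped, or $g$ has not risen and the fiber is unchanged by \eqref{eq:fiber}. We call this \emph{sliding} $\sigma$. There are two direct ways to lower $|\sigma-\pi|$.
\begin{enumerate}
\item[(i)] There is a step $v$ from $\pi$ to $\sigma$, in an open class $Q$, with $\pi_Q+v\in N_{a,Q}$. Change the other deals within their $Q$-fibers so that the residual on $Q$ becomes $v$. Then move $v$ in deal $a$ toward a point above $\sigma$.
\item[(ii)] There is a step $v$ from $\sigma$ to $\pi$ with $g(\sigma+v)<g(\sigma)$. Slide $\sigma$ toward $\pi$.
\end{enumerate}
Suppose neither applies. We claim that every need $u$ of $x$ outside $K$ satisfies
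\begin{equation}\label{eq:carry}
u\cdot\sigma=u\cdot\pi\quad\text{and}\quad g(\sigma+u)<g(\sigma).
\end{equation}
Let $Q$ be the class of $u$, and put $p:=\pi_Q+u\in N_{a,Q}$. As (i) fails, $u\cdot\sigma\le u\cdot\pi$. Choose $p'\in N_{a,Q}$ nearest to $\sigma_Q$, and subject to this nearest to $p$.

If $p'=\sigma_Q$, exchange from $p$ toward $p'$ with the step $-u$. Since $\pi_Q\notin N_{a,Q}$, this gives a step as in (i). Hence $p'\ne\sigma_Q$, and there is a step $v$ from $\sigma_Q$ to $p'$. It lowers $g$, so $v\cdot\sigma\ge v\cdot\pi$ because (ii) fails. If $v\ne u$, then $-v$ is a step from $p'$ to $p$. Exchanging gives a point of $N_{a,Q}$ that is no farther from $\sigma_Q$ and closer to $p$, a contradiction. So $v=u$, which proves \eqref{eq:carry}.

Choose a coordinate $i$ with $\sigma_i\ne\pi_i$, and a member $\omega$ in which $i$ and $K$ are open. By \eqref{eq:carry}, $i$ is not open in $x$. Both selections have $|r|_{V\setminus K}=k-1$, so some need $u$ outside $K$ can be moved toward $\omega$. Make this move. If it changes $\pi$ to $\pi+u+t$, use \eqref{eq:carry} to slide $\sigma$ toward $\pi+u+t$, obtaining $\sigma+u+t'$.

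If $t'=0$, then $g(\sigma)$ drops and $|\sigma-\pi|$ grows by at most one. If $t$ was a step from $\pi$ to $\sigma$, then $|\sigma-\pi|$ drops. Otherwise $|\sigma-\pi|$ is unchanged, and if $t'\ne t$, then (i) now applies with $v=-t$. In the remaining cases, namely $t'=t$ or a move in another deal, $\sigma-\pi$ is unchanged and $x$ is closer to $\omega$. We then test (i) and (ii) again and repeat with the same $\omega$.
\end{proof}
This completes the proof of Lemma~\ref{lem:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Lemmas~\ref{lem:critical}, \ref{lem:exact} and \ref{lem:half} reduce an instance with $n$ coordinates to $N^{O(1)}$ instances with at most $n/2$ coordinates. Lists and targets never grow, and $n=0$ is trivial. This gives time $N^{O(\log n)}$.

Now let all $J_a$ be strong. We build an edge CSP. Append a parity bit to each $J_a$, guess the parity of the sum of these bits, and enforce it by a chain of parity constraints of arity at most three. For each coordinate $i$, create $c_i$ \emph{slots}. A slot has one variable for each deal, and requires exactly one of them to be $1$. For each pair $(a,i)$, add a constraint on coordinate $i$ of $J_a$ and on the variables of $a$ in the slots of $i$. It allows the zero tuple, and the tuples in which the coordinate and exactly one slot variable are $1$.

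All constraints are even delta-matroids. A labeling with $k$ inconsistent variables gives a selection of defect at most $k$. Conversely, for the right guess, a selection of defect $k$ extends to a labeling with $k$ inconsistent variables. So Theorem~\ref{thm:kkr} applies.
\end{proof}

\section{Computing stabilizers}\label{sec:stab}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that all deals are delta-deals, and let $y$ be any optimal solution of (D) at $c$. Then the minimum size of a stabilizer is $\gamma:=\dist(c,D(y))$. There is a set $S\subseteq V$ of size $\gamma$ such that $c-\chi_S$ is stable, $y$ remains optimal for it, and
\[\nu(c-\chi_S)\ge\Big(1-\frac1\kappa\Big)\nu_f(c).\]
Such a set can be found in polynomial time if the demand sets $D_a(y)$ are strong, and in time $N^{O(\log n)}$ in general.
\end{theorem}

\paragraph{Lower bound.}
By Lemma~\ref{lem:cs}, a stabilizer $s$ satisfies $c-s\in D(y')$ for some $y'$. The following lemma therefore gives $|s|\ge\gamma$.

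\begin{lemma}\label{lem:lower}
If $c\in\conv D(y)$ and $b\in D(y')$, then $\dist(c,D(y))\le|c-b|$.
\end{lemma}

\begin{proof}
Let $h:=y'-y$, let $d\in\{0,\pm1\}^V$ be its sign vector, and let $Z:=\{i:h_i=0\}$. Every integer vector $g$ with $|g|\le2$ satisfies
\begin{equation}\label{eq:sign}
h\cdot g>0\ \Rightarrow\ |g|_Z\le d\cdot g,\qquad\quad d\cdot g<0\ \Rightarrow\ h\cdot g<0 .
\end{equation}

Let $\theta$ decrease from $1$ to $0$. The set $D(y+\theta h)$ changes finitely often. Just below a given value of $\theta$, it consists of the maximizers of $h$ over $D(y+\theta h)$. Just above that value, it consists of the minimizers. We maintain a point $x\in D(y+\theta h)$, starting with $x=b$. At $\theta=1$ and at each positive breakpoint, we use Theorem~\ref{thm:facts} to push $x$ to a maximizer of $h$, by adding vectors $g$ with $|g|\le2$ and $h\cdot g>0$.

The final point $x$ minimizes $h$ over $D(y)$. By the second part of \eqref{eq:sign} and Theorem~\ref{thm:facts}, it also minimizes $d$. The first part gives $|x-b|_Z\le d\cdot(x-b)$, and hence
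\begin{equation}\label{eq:key}
|x-c|_Z+d\cdot(c-x)\ \le\ |b-c|_Z+d\cdot(c-b)\ \le\ |c-b| .
\end{equation}

Among the minimizers of $d$ over $D(y)$ that satisfy \eqref{eq:key}, choose $x$ nearest to $c$. We show that $u\cdot(x-c)\le0$ for every unit $u$ with $d\cdot u=1$. Then the left side of \eqref{eq:key} equals $|x-c|$, and we are done.

Suppose that $u$ violates this, and let $T$ be the set of units $t$ with $d\cdot t=1$ and $x-u+t\in D(y)$. Then $u\in T$, and $t\cdot(x-c)\ge0$ for all $t\in T$ by the choice of $x$. So $\varphi:=\sum_{t\in T}t$ has $\varphi\cdot x>\varphi\cdot c$. Since $c\in\conv D(y)$, the point $x$ does not minimize $\varphi$ over $D(y)$.

By Theorem~\ref{thm:facts}, $x+g\in D(y)$ for some $g$ with $|g|\le2$ and $\varphi\cdot g<0$. As $d\cdot g\ge0$, we have $g=t'-t$ with $t\in T$, $t'\notin T$ and $d\cdot t'=1$. In particular $t\ne u$. Exchange from $x-t+t'$ toward $x-u+t$ with the step $-u$. Since $x$ minimizes $d$, the second step must be $t$. Thus $x-u+t'\in D(y)$, contradicting $t'\notin T$.
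\end{proof}

\paragraph{The algorithm.}
We first find a stabilizer that loses little value, and then find a minimum stabilizer inside it. The first step extends the odd cycle structure of basic fractional matchings, and the rule from \cite{KS} of removing a cheapest vertex from each cycle.

\begin{lemma}\label{lem:round}
In polynomial time, we can find $S_0\subseteq V$ and points $x^0_a\in D_a(y)$ such that $\sum_ax^0_a=c-\chi_{S_0}$ and $y(S_0)\le y\cdot c/\kappa$.
\end{lemma}

\begin{proof}
Let $z=(z_a)$ be a vertex of the polytope $\{z:z_a\in\conv D_a(y),\ \sum_az_a=c\}$, which is nonempty by Lemma~\ref{lem:cs}. Let $Q_a$ be the smallest face of $\conv D_a(y)$ containing $z_a$. These objects can be computed by linear programming.

The two ends of an edge of $Q_a$ form a demand set at slightly perturbed prices. By the exchange axiom, they differ in at most two coordinates. For each $a$, choose a basis of the direction space of $Q_a$ consisting of edge vectors. As $z$ is a vertex, the disjoint union $B$ of these bases is linearly independent. Let $W$ be the union of the supports of its vectors.

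Suppose that $i$ is in the support of a vector of deal $a$. Then $z_a$ is fractional at $i$. Since $c_i$ is an integer, a second deal is fractional at $i$, and so $i$ is also in the support of a vector of that deal. Hence
\[2|W|\le\sum_{g\in B}|g|\le2|B|\le2|W|,\]
and equality holds throughout. So every vector has support of size two, and every $i\in W$ meets exactly two vectors, which belong to different deals. The two fractional entries at $i$ sum to $1$.

It follows that $B$ forms vertex-disjoint cycles in the interaction graph, and that the vectors of one deal have disjoint supports. Every edge vector of $Q_a$ is therefore one of its basis vectors, up to sign. Each vertex of $Q_a$ lies on at least $\dim Q_a$ edges, so $Q_a$ is a product of segments. We can thus choose a state for each edge of the cycles independently: a complement edge takes both of its ends or neither, and a substitute edge takes exactly one.

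Fix a vertex $i$ on one of the cycles. Choose whether the first edge takes $i$, and continue around the cycle so that every other vertex is taken exactly once. If the cycle is not odd, both initial choices take $i$ exactly once. This contradicts the independence of $B$. So the cycle is odd, and if the first edge does not take $i$, neither does the last.

Make this choice on each cycle $C$, with $i$ a vertex of $C$ of least price. Let $S_0$ be the set of these vertices. Each satisfies $y_i\le\frac1\kappa\sum_{j\in C}y_jc_j$, and the cycles are disjoint.
\end{proof}

The algorithm is as follows.
\begin{enumerate}
\item Compute $y$, and set $J_a:=D_a(y)$ for every deal, including the idle ones.
\item Compute $x^0$ and $S_0$ by Lemma~\ref{lem:round}.
\item Compute a selection $x$ of minimum defect by Theorem~\ref{thm:defect}.
\item Move $x$ toward $x^0$ for as long as possible, and return the set $S$ of open coordinates.
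\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The defect equals $\gamma$ throughout Step 4. At the end, \eqref{eq:stuck} and $r(x^0)=\chi_{S_0}$ imply $r(x)=\chi_S$ with $S\subseteq S_0$. So $c-\chi_S\in D(y)$. By Lemma~\ref{lem:cs}, this vector is stable and $y$ is optimal for it. By Lemma~\ref{lem:lower}, $\chi_S$ is a minimum stabilizer.

Every maximum in (D) is nonnegative, so $y\cdot c\le\nu_f(c)$. Therefore
\[\nu(c-\chi_S)=\nu_f(c)-y(S)\ge\nu_f(c)-y(S_0)\ge\Big(1-\frac1\kappa\Big)\nu_f(c).\]
All steps other than Step 3 take polynomial time.
\end{proof}

\paragraph{Tightness of the value bound.}
Let $c\equiv1$. For odd $\kappa\ge3$, take a cycle of length $\kappa$ with weights $2$, and add a pendant edge of weight $1-\varepsilon$. (For $\kappa=3$ this is the example in \cite{KS}.) The matching value is $\kappa-\varepsilon$. Every stabilizer removes a vertex of the cycle, and leaves value at most $\kappa-1$.

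For $\kappa=2$, take an edge $ij$ of weight $2$, and a deal that earns $1+\varepsilon$ by hiring exactly one of $i$ and $j$. Then $\nu=2<\nu_f$, and every stabilizer leaves value at most $1+\varepsilon$.

On graphs, the loss of one third is computationally unavoidable even when a lossless solution exists. We prove this by reweighting the independent set reduction of \cite{KS}, which goes back to \cite{BBGKP}.

\begin{theorem}\label{thm:twothirds}
For every $0<\varepsilon<\frac13$, it is NP-hard to distinguish weighted graphs $G$ in which some minimum vertex-stabilizer $S$ has $\nu(G\setminus S)=\nu(G)$ from those in which every vertex-stabilizer $S$ has $\nu(G\setminus S)\le(\frac23+\varepsilon)\nu(G)$.
\end{theorem}

\begin{proof}
Given a graph $H$ on $v_1,\dots,v_p$ and an integer $1\le k\le p$, it is NP-hard to distinguish independence number at least $k$ from independence number at most $\varepsilon k$ \cite{Zuc}. Put $\eta:=\varepsilon/p$. Give the edges of $H$ weight $\eta$, and add pendant edges $v_jv'_j$ of weight $\eta$. Add $k$ disjoint triangles $a_ib_ic_i$ with weights $2$, and all edges $b_iv_j$ with weight $1$. Call the result $G$.

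A matching with $\ell$ edges of the form $b_iv_j$ weighs at most $2k+\ell+(p-\ell)\eta$. This is attained for $\ell=k$, so $\nu(G)=3k+(p-k)\eta$. Let $y$ be $1$ on the triangles, $\eta$ on each $v_j$, and $0$ elsewhere. This fractional vertex cover is optimal, as shown by taking the triangle edges with value $\frac12$ and the pendant edges with value $1$. No edge $b_iv_j$ is tight, so each triangle contributes at least one to the defect of any selection at $y$. Thus $\gamma\ge k$.

Suppose $I$ is an independent set of size $k$. Delete the pendant neighbors of $I$, and lower $y$ to $0$ on $I$. This gives a cover of value $\nu(G)$, and a matching of that weight survives. So we have a minimum stabilizer that loses nothing.

Now suppose that $H$ has independence number at most $\varepsilon k$. Take any stable induced subgraph of $G$, with an optimal matching $M$ and an optimal cover $y'$. The edges of $M$ meeting triangle $i$ weigh at most $2$, unless $M$ contains $a_ic_i$ and some $b_iv_j$. In that case they weigh $3$, and $y'_{a_i}+y'_{c_i}=2$ forces $y'_{b_i}\ge1$, so $y'_{v_j}=0$. These vertices $v_j$ are independent in $H$. Hence $w(M)\le2k+\varepsilon k+p\eta\le(\frac23+\varepsilon)\nu(G)$.
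\end{proof}

\section{Deals outside the class}\label{sec:outside}

Feder \cite{Fed} observed that a relation which is not a delta-matroid lets one variable control two others. We combine this idea with a choice of optimal prices.

\begin{theorem}\label{thm:outside}
Fix any deal that is not a delta-deal. Deciding stability is NP-hard for unit-capacity instances made of edges and of copies of this deal, each with a linear function added to its weights.
\end{theorem}

\begin{proof}
Take a demand set that violates the exchange axiom. Choose a violating triple $x,z,u$ in it with $|x-z|$ minimum, and let $i$ be the coordinate of $u$. The points $x$ and $z$ differ in at least two further coordinates $j$ and $\ell$. Let $D'$ be the intersection of the demand set with the box spanned by $x$ and $z$. It is the set of maximizers of a linear function over the demand set, so it is itself a demand set at some rational prices. By minimality, $z$ is the only point of $D'$ that differs from $x$ at $i$.

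We reduce from three-dimensional matching, with ground sets $X,Y,Z$ of equal size. We may assume that a fractional perfect matching exists, since this can be tested in polynomial time. Every element becomes a player with price $1$.

For each triple, take a copy of the deal, and associate $i,j,\ell$ with its elements in $X,Y,Z$ respectively. If $x$ is $0$ on one of these coordinates, identify that coordinate with its element. If $x$ is $1$ on it, make it a new player with price $1$, joined to the element by an edge of weight $2$. All other coordinates become new players with price $0$. Add a linear function to the weights of the copy so that its demand set at these prices is $D'$. At the same prices, each edge demands both of its teams.

Choosing $x$ in a copy, without its edges, uses its new players of price $1$ once and uses no element. Choosing $z$, together with its edges, uses these players and all three elements once. Mix these two choices according to the fractional perfect matching. The result is feasible for (P) and satisfies complementary slackness, so the prices are optimal.

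Hence the instance is stable if and only if it has an integral solution in which every copy chooses from $D'$ and every player of price $1$ is used exactly once. A perfect matching gives such a solution. Conversely, in such a solution, a copy and its edges use an element exactly when the copy differs from $x$ on the associated coordinate. A copy that uses its element of $X$ therefore chooses $z$, and uses all three elements. These triples are disjoint and cover $X$, so they form a perfect matching.
\end{proof}

\end{document}
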